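\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}
\usepackage[top=3.5cm,bottom=3.5cm,right=2cm,left=2cm,twoside=false]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Tr}{Tr}

\title{On Isbell's conjecture for groups of degree $5\cdot 2^a$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A {\it derangement} is a permutation without fixed points. Isbell conjectured that, for a fixed odd number $b$ and all large $a$, every transitive permutation group of degree $2^ab$ contains a derangement of $2$-power order. Cameron, Frankl and Kantor proved this for $b=3$. In this paper we settle the next case, $b=5$, and find the exact threshold: every transitive group of degree $5\cdot 2^a$ has such a derangement if and only if $a\geq 4$. In particular, a set of $5\cdot 2^a$ points carries a maximal intersecting family with a transitive automorphism group if and only if $a\leq 3$.
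\end{abstract}
\maketitle

\section{Introduction}
A family of subsets of an $n$-element set is {\it intersecting} if no two of its members are disjoint. Erd\H os, Ko and Rado~\cite{EKR} observed that a maximal intersecting family has $2^{n-1}$ members, one from each complementary pair. Call a family {\it transitive} if its automorphism group is transitive on the $n$ points. When $n$ is odd, the sets with more than $n/2$ points form a transitive maximal intersecting family. When $n$ is even, such a family may or may not exist.

Isbell~\cite{Isbell1,Isbell2} studied these families under the name of fair, or homogeneous, games. He showed that one exists on $n$ points precisely when there is a transitive group of degree $n$ in which every element of $2$-power order has a fixed point. He conjectured that this cannot happen when $n$ is divisible by a power of $2$ that is large compared with the odd part of $n$. In other words, for every odd $b$ there should be a least integer $m(b)$ such that every transitive group of degree $2^ab$, with $a\geq m(b)$, contains a derangement of $2$-power order.

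By a theorem of Jordan, every transitive group of degree greater than one contains a derangement. Applied to a Sylow $2$-subgroup, this gives $m(1)=1$. Fein, Kantor and Schacher~\cite{FKS} proved that there is always a derangement of prime power order, but their theorem does not specify the prime. Cameron, Frankl and Kantor~\cite{CFK} proved that $m(3)=2$. To our knowledge, the existence of $m(b)$ has not been established for any other $b$. Cameron suggested that a $p$-group with a bounded number of orbits, all of them large, should always contain a derangement. For $p=2$ this would imply Isbell's conjecture, but Crestani and Spiga~\cite{CS} showed that it is false for $p\geq 5$. We refer to~\cite{Harper} for a recent survey on derangements.

Our main result proves Isbell's conjecture for $b=5$.

\begin{theorem}\label{main}
Let $G$ be a transitive permutation group of degree $5\cdot 2^a$, where $a\geq 4$. Then $G$ contains a derangement of $2$-power order.
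\end{theorem}

The bound on $a$ cannot be lowered, even for solvable groups, and so $m(5)=4$.

\begin{theorem}\label{sharp}
For each $n\in\{5,10,20,40\}$ there is a solvable transitive group of degree $n$ in which every element of $2$-power order has a fixed point.
\end{theorem}

Together, the two theorems answer the original question for all degrees with odd part $5$.

\begin{corollary}\label{games}
There is a transitive maximal intersecting family on $5\cdot 2^a$ points if and only if $a\leq 3$.
\end{corollary}

A counterexample to Theorem~\ref{main} would contain a normal $2$-subgroup that is covered by the conjugates of a point stabilizer. We study this covering one layer of blocks at a time. An element with few fixed blocks must act on the next layer in a prescribed way, and this determines certain commutators. These commutators must in turn have fixed points, which imposes a parity condition on them. We show that the two requirements conflict by the time the degree reaches $80$.

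\begin{remark}
Isbell's conjecture for general $b$ remains open, and our argument is specific to $b=5$. The classification of finite simple groups enters only through Theorem~\ref{LiLi} below, which is not needed for solvable groups.
\end{remark}

The rest of the paper runs as follows. Section~\ref{BASE} collects notation and some elementary lemmas. In Section~\ref{EX} we construct the groups of Theorem~\ref{sharp} and deduce Corollary~\ref{games}. Section~\ref{RED} reduces Theorem~\ref{main} to groups having a normal $2$-subgroup with ten or five orbits. These two cases are treated in Sections~\ref{TEN} and~\ref{FIVE}.

\section{Notation and preliminary results}\label{BASE}
All groups are finite and act on the right. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The Frattini subgroup of $P$ is denoted by $\Phi(P)$. Elementary abelian sections are written additively. The {\it weight} of a function with values in $\F{2}$ is the size of its support.

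\begin{definition}
An action of a group is called $2$-fixing if every $2$-element of the group has a fixed point.
\end{definition}

This property passes to subgroups and to the group induced on a system of blocks. A transitive action of degree $2^j>1$ is never $2$-fixing, because a Sylow $2$-subgroup is transitive.

\begin{lemma}\label{two}
Let $R$ be a $2$-group of permutations, normalized by a $2$-element $g$. For $i=1,2$, let $\Delta_i$ be a $g$-invariant orbit of $R$ on which $R$ induces a non-trivial elementary abelian group $V_i$. Suppose that every element of $gR$ fixes a point of $\Delta_1\cup\Delta_2$. Then
\begin{enumerate}
\item $|C_{V_i}(g)|=|V_i:[V_i,g]|=2$, and hence $|V_i|\leq 4$ if $g^2$ centralizes $V_i$;
\item $[V_1,g]$ and $[V_2,g]$ have the same preimage in $R$;
\item every element of $gR$ has fixed points in exactly one of $\Delta_1$ and $\Delta_2$.
\end{enumerate}
\end{lemma}

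\begin{proof}
Identify $\Delta_i$ with $V_i$, so that $g$ acts as an affine map. For $r\in R$, the element $gr$ fixes a point of $\Delta_i$ exactly when the image of $r$ lies in a certain coset of $[V_i,g]$. This subspace is proper, since $g$ is a $2$-element. Two cosets of proper subgroups cover $R$ only if they are the two cosets of one subgroup of index $2$. Finally, if $g^2$ centralizes $V_i$, then $[V_i,g]\leq C_{V_i}(g)$.
\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{module}
Let a $2$-group act transitively on a set $X$. Every non-zero invariant subspace of $\F{2}^X$ contains the constant functions. Every proper invariant subspace consists of functions of even weight.
\end{lemma}

\begin{lemma}\label{dihedral}
Let $D$ be the dihedral group of order $8$ preserving a partition of four points into two pairs, and let $z$ be its central involution. Let $f,\delta\colon D\to\F{2}$ be the homomorphisms given by the action on the two pairs and by the sign on the four points. Then $\ker f\cap\ker\delta=\langle z\rangle$, and
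\[
[g,h]=z^{f(g)\delta(h)+f(h)\delta(g)},\qquad g^2=z^{f(g)\delta(g)}\qquad (g,h\in D).
\]
\end{lemma}

Throughout the paper, $\zeta\in\F{16}$ is a primitive fifth root of unity and $\Tr\colon\F{16}\to\F{2}$ is the trace. We have $\Tr(1)=0$ and $\Tr(\zeta^i)=1$ for $1\leq i\leq 4$. Also, $\Tr(c\F{4})=0$ if and only if $c\in\F{4}$. The group $\F{16}^*$ is the direct product of $\langle\zeta\rangle$ and $\F{4}^*$.

\begin{lemma}\label{field}
The following hold.
\begin{enumerate}
\item $\sum_{i=0}^4\Tr(\zeta^ix)\Tr(\zeta^iy)=\Tr(xy^4)$ for all $x,y\in\F{16}$.
\item For $v\in\F{4}$ and $B,y\in\F{16}$ we have
\[
\Tr\big(B(v^2y^4+v^4y^2)\big)=\Tr\big((B^4+B^8)v^2y\big).
\]
If $\Tr(B)=0$, then $B^4+B^8=B+B^2\in\F{4}$.
\item An additive subgroup $L$ of order $4$ with $\bigcup_i\zeta^iL=\F{16}$ has the form $\gamma\F{4}$.
\item Let $q\colon\F{16}\to\F{16}$ be such that $q(x+y)+q(x)+q(y)$ is $\F{2}$-bilinear and $q(\zeta x)=\zeta q(x)$. Then $q(x)=Ax+Bx^6$ for some $A,B\in\F{16}$.
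\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand both traces. The term $x^{2^j}y^{2^k}$ survives the summation exactly when $5$ divides $2^j+2^k$, that is, when $k\equiv j+2\pmod 4$. For (2), raise $Bv^2y^4$ to the fourth power and $Bv^4y^2$ to the eighth power; this does not change their traces.

For (3), multiply $L$ by a scalar so that $L=\{0,1,\gamma,1+\gamma\}$. The fifth powers of its non-zero elements are the three elements of $\F{4}^*$. Hence $0=1+\gamma^5+(1+\gamma)^5=\gamma+\gamma^4$, and $\gamma\in\F{4}$.

For (4), the map $q$ is a polynomial whose exponents have one or two non-zero binary digits. The only such exponents below $16$ that are congruent to $1$ modulo $5$ are $1$ and $6$.
\end{proof}

\section{Examples and intersecting families}\label{EX}
The group constructed here also illustrates the structure that will be forced in Section~\ref{FIVE}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
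Fix $B\in\F{4}\setminus\F{2}$. Let $P=\F{16}\times\F{16}$ with the multiplication
\[
(x,z)(y,w)=(x+y,\ z+w+Bx^2y^4).
\]
The map $\alpha\colon(x,z)\mapsto(\zeta x,\zeta z)$ is an automorphism of order $5$. Put $G=P\rtimes\langle\alpha\rangle$. Since the trace vanishes on $\F{4}$, the set
\[
U=\{(v,z): v\in\F{4},\ \Tr(z)=0\}
\]
is a subgroup. Its index in $G$ is $40$.

We claim that every $(x,z)\in P$ is conjugate in $G$ to an element of $U$. If $x=0$, this holds because the five values $\Tr(\zeta^iz)$ have sum zero, so that one of them vanishes. If $x\neq 0$, we may apply a power of $\alpha$ and assume that $x\in\F{4}^*$. By Lemma~\ref{field}(2), conjugation by $(y,0)$ then adds $\Tr(x^2y)$ to $\Tr(z)$. This can be given either value, and the claim follows.

The $2$-elements of $G$ all lie in $P$, so the action on the cosets of $U$ is $2$-fixing. The subgroups between $U$ and $P$ give the degrees $20$, $10$ and $5$.
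\end{proof}

For completeness we include Isbell's translation into the language of intersecting families.

\begin{proof}[Proof of Corollary~\ref{games}]
A permutation maps some set to its complement exactly when all its cycles have even length, that is, when its $2$-part is a derangement. Such a permutation cannot preserve a maximal intersecting family. Thus Theorem~\ref{main} excludes $a\geq 4$.

For $a\leq 3$, let $G$ be the group of degree $n=5\cdot2^a$ given by Theorem~\ref{sharp}. Complementation pairs off the orbits of $G$ on the sets of size $n/2$, and it preserves none of them. Take one orbit from each pair, together with all sets of size greater than $n/2$. This is a $G$-invariant intersecting family with $2^{n-1}$ members.
\end{proof}

\section{Reduction to a normal $2$-subgroup}\label{RED}
Li and Li determined the simple groups that have a subgroup whose index is a product of two prime powers. We need the following special case of their classification.

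\begin{theorem}[\cite{LiLi}]\label{LiLi}
Let $T$ be a non-abelian simple primitive group of degree $n=5\cdot 2^j$, where $j\geq 1$. Then $T$ is one of the following:
\begin{enumerate}
\item $\Alt(n)$ in its natural action;
\item $\Alt(5)$ on the ten $2$-subsets of a $5$-set;
\item $\PSL_2(q)$ on the projective line, where $q=n-1$;
\item $\PSL_4(3)$ on the $40$ points or the $40$ planes of its projective space;
\item $\P\kern0pt\!\relax\mathrm{Sp}_4(3)$ on the $40$ points or the $40$ totally isotropic lines of its projective space.
\end{enumerate}
\end{theorem}

A transitive group is {\it minimally transitive} if none of its proper subgroups is transitive.

\begin{lemma}\label{reduction}
Let $G$ be a minimally transitive $2$-fixing group of degree $5\cdot 2^a$. Then $G$ has normal subgroups $P\leq K$ with the same orbits, such that $P$ is a Sylow $2$-subgroup of $K$ and one of the following holds:
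\begin{enumerate}
\item there are ten orbits, and $G/K\cong\Alt(5)$ permutes them as it permutes the $2$-subsets of a $5$-set;
\item there are five orbits, and $G=P\rtimes\langle\alpha\rangle$, where $\alpha$ has order $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be maximal among the intransitive normal subgroups of $G$, and let $\Sigma$ be its set of orbits. The action of $T=G/K$ on $\Sigma$ is faithful, minimally transitive and $2$-fixing. Every non-trivial normal subgroup of $T$ is transitive, so $T$ is simple. Moreover, $|\Sigma|$ is not a power of $2$. Hence the orbits of $K$ have $2$-power length, and a Sylow $2$-subgroup $P$ of $K$ is transitive on each of them. By the Frattini argument $N_G(P)$ is transitive, and so $P\trianglelefteq G$.

Suppose that $T$ is non-abelian. Its action on a system of maximal blocks in $\Sigma$ is primitive and $2$-fixing, of degree $n=5\cdot2^j$. If $j=0$, then $T=\Alt(5)$. If $j\geq1$, we apply Theorem~\ref{LiLi}. The group $\Alt(n)$ contains a derangement all of whose cycles have length $2$ or $4$. In case (3) with $j\geq2$ we have $q\equiv3\pmod4$, and the point stabilizer has odd order. For cases (4) and (5), write $\F{3}^4$ as an orthogonal sum of two symplectic planes and take $s\in\SL_2(3)$ of order $4$. Then $s\oplus s$ fixes no subspace of odd dimension, and $s\oplus1$ fixes no totally isotropic subspace of dimension $2$. Therefore $T$ is $\Alt(5)$ or $\PSL_2(9)\cong\Alt(6)$.

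If $T=\Alt(6)$, the stabilizer of a point of $\Sigma$ contains an element of order $4$ and has index $5\cdot 2^i$. This forces $|\Sigma|=10$, and then a subgroup $\Alt(5)$ is transitive, contrary to minimality. If $T=\Alt(5)$, the stabilizer has even order, and $|\Sigma|\neq5$ by minimality. This gives (1).

It remains to consider $|T|=|\Sigma|=5$. Let $\alpha$ be a $5$-element outside $K$. By minimality $G=P\langle\alpha\rangle$. Put $\rho=\alpha^5$, and let $N'<N\leq P$ be consecutive terms of a chief series of $G$ through $P$. We show that if $\rho$ fixes every orbit of $N$, then it fixes every orbit of $N'$. Since $\rho$ fixes the orbits of $P$, this will prove that $\rho=1$.

We may assume that $N$ and $N'$ have different orbits. The factor $N/N'$ is central in $P/N'$ and irreducible under $\alpha$. Hence all orbits of $N'$ inside a given orbit of $P$ have the same stabilizer in $N$. These five stabilizers are proper and $\rho$-invariant, and they cover $N$. If $\rho$ acted non-trivially on $N/N'$, it would generate a field of at least $16$ elements, and a vector space over such a field is not the union of five proper subspaces. So $\rho$ centralizes $N/N'$. Having odd order, $\rho$ fixes an orbit of $N'$ inside each orbit of $N$, and therefore it fixes all of them.
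\end{proof}

\section{Groups with ten orbits}\label{TEN}
We identify the $2$-subsets of a $5$-set with the vertices of the Petersen graph, and recall some of its properties. Each edge is the set of fixed vertices of exactly one involution of $\Alt(5)$. A non-empty subgraph with all degrees even is either a cycle of length $5$, $6$, $8$ or $9$, or a $2$-factor. The group $\Sym(5)$ is transitive on the $5$-cycles and on the $9$-cycles.

The twelve $5$-cycles fall into two orbits under $\Alt(5)$. Each orbit is the set of faces of an embedding in the projective plane, namely the antipodal quotient of the dodecahedron. The group $\Alt(5)$ is $2$-transitive on the six faces. Add subgraphs modulo $2$. Any two faces share one edge, and their sum is an $8$-cycle, which misses a vertex exactly when both faces miss it. The sum of the three faces at a vertex $x$ is a $9$-cycle missing $x$. The stabilizer of $x$ is transitive on the three faces that miss $x$.

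\begin{proposition}\label{ten}
In case {\rm(1)} of Lemma~\ref{reduction} we have $a\leq3$.
\end{proposition}

\begin{proof}
Suppose that $a\geq4$. Write $\Omega_x$ for the orbit of $P$ corresponding to the vertex $x$, and $G_x$ for its setwise stabilizer. Thus $|\Omega_x|\geq8$. Call a $2$-element of $G$ a {\it lift} of the edge $xy$ if it induces the involution that fixes $x$ and $y$. If $g$ is such a lift, then $g^2\in P$. Every element of $gP$ is again a lift, and its fixed points lie in $\Omega_x\cup\Omega_y$.

\medskip
\noindent{\bf Step 1.} {\it The first layer of blocks.}

Choose a $G$-invariant partition $\Sigma_1$ refining the orbits of $P$, such that $G_x$ is primitive on the blocks in $\Omega_x$. Then $P$ induces on these blocks a regular elementary abelian group $V_x\neq0$, which is irreducible under $G_x$. Let $P_x$ be the kernel of $P\to V_x$, and put $P_1=\bigcap_xP_x$.

Apply Lemma~\ref{two} to a lift of $xy$, with $R=P$. It shows that $|V_x|\leq4$, and that there is a non-zero homomorphism $\varphi_{xy}\colon P\to\F{2}$ vanishing on $P_xP_y$. If $P_x=P_y$ for one edge, then all the groups $P_x$ coincide and every element of $P\setminus P_1$ is a derangement. Hence $P_x\neq P_y$, $|V_x|=4$, and $\varphi_{xy}$ is unique.

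By irreducibility, the maps $\varphi_{xy}$ on the three edges at $x$ are the three non-zero functionals on $V_x$. So $K$ acts trivially on $V_x$, and $G_x/K\cong\GL(V_x)$. Associate with $h\in P$ the set of edges $xy$ such that $\varphi_{xy}(h)=1$. This identifies $P/P_1$ with an $\Alt(5)$-invariant space of subgraphs with even degrees. The subgraph of $h$ misses $x$ exactly when $h\in P_x$. In particular, it is never a $2$-factor.

A lift $g$ of $xy$ acts on the four blocks in $\Omega_x$ as an affine map whose linear part is a transvection. It is therefore a transposition or a $4$-cycle there, and the same holds in $\Omega_y$. By Lemma~\ref{two}(3), each possibility occurs once. So the subgraph of $g^2$ is a $g$-invariant cycle through exactly one of $x$ and $y$, and its length is odd. If it is a $5$-cycle, then $P/P_1$ contains the six faces of one of the two embeddings. The same is true if it is a $9$-cycle. Indeed, it is then the sum of the three faces at a vertex in one of the embeddings. Adding the corresponding sum at an adjacent vertex gives a sum of two faces, and $2$-transitivity gives all such sums. We fix this embedding.

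\medskip
\noindent{\bf Step 2.} {\it The second layer of blocks.}

Since $|\Omega_x|\geq8$, there is a proper $G$-invariant refinement $\Sigma_2$ of $\Sigma_1$ such that the stabilizer of a block $z\in\Sigma_1$ is primitive on the blocks of $\Sigma_2$ inside $z$. For $z\subseteq\Omega_x$, the group $P_x$ induces a regular elementary abelian group on those blocks. Conjugation by $P$ identifies the four groups so obtained with a single irreducible $G_x$-module $W=W_x$, on which $P$ acts trivially. Each $h\in P_x$ thus defines a function $f_h$ from the four blocks $z$ to $W$, and $h\mapsto f_h$ is a $G_x$-equivariant homomorphism. We identify the set of these four blocks with $V_x$.

The normal subgroup $P_1$ is either transitive or trivial on the blocks of $\Sigma_2$ inside $z$. If it were trivial, then $P$ would induce an elementary abelian group of order at least $8$ on the blocks of $\Sigma_2$ in $\Omega_x$, contrary to Lemma~\ref{two}(1). So $P_1$ is transitive.

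Let $c\in V_x$ be non-zero. Choose a lift $g$ of an edge $xy$ that fixes two blocks $z$ and $z+c$ in $\Omega_x$. All elements of $gP_x$ fix these two blocks, and by Step~1 they fix no other block of $\Sigma_1$. Lemma~\ref{two}, with $R=P_x$, gives $|W:[W,g]|=2$, $|W|\leq4$ and
\begin{equation}\label{direction}
f_h(z)+f_h(z+c)\in[W,g]\qquad(h\in P_x).
\end{equation}
Since $P_x\trianglelefteq P$, this holds for all four blocks $z$.

If $|W|=2$, it follows that every $f_h$ is constant. The same is true if $|W|=4$ and $K$ acts non-trivially on $W$. In that case $K$ induces a group of order $3$, and replacing $g$ by a suitable $K$-conjugate changes $[W,g]$ but not $c$. In the remaining case $W\cong V_x$ as $G_x$-modules, and $[W,g]=\langle c\rangle$. Then \eqref{direction}, for the three values of $c$, says that $f_h$ is a constant plus $0$ or $1$ times the identity map. In every case, there is a $G_x$-invariant homomorphism $\theta_x\colon P_x\to\F{2}$ such that $f_h$ is constant if and only if $\theta_x(h)=0$.

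\medskip
\noindent{\bf Step 3.} {\it A derangement.}

Suppose that $\theta_x(m)=1$ for some $m\in P_1$. Then the elements $[m,n]\in P_1$, for $n\in P$, give all the constant functions. Take $h\in P_x$ whose subgraph is a $9$-cycle missing $x$. Multiplying $h$ by an element of $P_1$, we can make $f_h$ a non-zero constant. Then $h$ is a derangement, which is a contradiction.

Hence $\theta_x(P_1)=0$ for all $x$, and $\theta_x$ is defined on the subgraphs in $P/P_1$ that miss $x$. It takes the same value on the three faces missing $x$. Now let $h\in P$ correspond to the sum of two faces. This is an $8$-cycle, missing two vertices $x$ and $x'$, and $\theta_x(h)=\theta_{x'}(h)=0$. So every element of $hP_1$ has a constant function at $x$ and at $x'$. As $P_1$ maps onto $W_x$, the proportion of elements of $hP_1$ with a fixed point in $\Omega_x$ is at most $1/|W_x|$, and similarly for $x'$. There are no fixed points in the other orbits. If $|W_x|=4$, this leaves a derangement.

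If $|W_x|=2$, then all the functions $f_h$ at $x$ are constant, by Step~2. Take $h$ corresponding to a $9$-cycle missing $x$, and multiply it by an element of $P_1$ so that its constant is non-zero. Again we obtain a derangement.
\end{proof}

\section{Groups with five orbits}\label{FIVE}
The aim of this section is to prove the following.

\begin{proposition}\label{five}
Let $G=P\rtimes\langle\alpha\rangle$ be a transitive permutation group of degree $80$, where $P$ is a $2$-group and $\alpha$ has order $5$. Then $P$ contains a derangement.
\end{proposition}

Suppose that this is false, and choose a counterexample with $|P|$ minimal. Let $\Omega_i$, $i\in\mathbb{Z}/5\mathbb{Z}$, be the orbits of $P$, with $\Omega_i^\alpha=\Omega_{i+1}$. Let $U$ be the stabilizer of a point of $\Omega_0$. Any object defined for $\Omega_0$ is carried to $\Omega_i$ by $\alpha^i$, and the result is marked with the subscript $i$.

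We will use the following parity principle several times.

\begin{lemma}\label{parity}
Let $R\leq P$ be normalized by $\alpha$. Let $\psi_0\colon R\to\F{2}$ be a non-zero homomorphism such that no element outside its kernel fixes a point of $\Omega_0$. Then the image of $(\psi_0,\dots,\psi_4)$ is the space of vectors of even weight in $\F{2}^5$. In particular, $\sum_i\psi_i=0$.
\end{lemma}

\begin{proof}
The image is a non-zero subspace, invariant under the cyclic shift, that does not contain $(1,1,1,1,1)$. There is only one such subspace.
\end{proof}

As a module for $\langle\alpha\rangle$, this space is isomorphic to $\F{16}$, with $\alpha$ acting as multiplication by $\zeta$.

\subsection{The first two layers}
Choose $\chi_0\colon P\to\F{2}$ non-zero and vanishing on $U$. Put $N=\bigcap_i\ker\chi_i$ and $V=P/N$. By Lemma~\ref{parity} we may identify $V$ with $\F{16}$. We write $\bar x$ for the image of $x\in P$ in $V$. The subspace $L=UN/N$ is proper, and its five images under $\langle\alpha\rangle$ cover $V$. Hence $|L|$ is $4$ or $8$.

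\begin{lemma}\label{spread}
We have $|L|=4$.
\end{lemma}

\begin{proof}
Suppose that $|L|=8$, so that $N$ has two orbits on $\Omega_0$. Split each of them into two blocks for $P$. Then $P$ acts on the four blocks as a subgroup of the group $D$ of Lemma~\ref{dihedral}, with $f=\chi_0$. Let $\sigma_0$ be the sign of this action.

Choose $w_j\in P$ with $\chi_j(w_j)=0$ and $\chi_i(w_j)=1$ for $i\neq j$. The elements of $w_0N$ can fix points only in $\Omega_0$, so none of them induces $z$. The image of $N$ in $\ker f$ is non-trivial and normalized by the image of $P$, so it contains $z$. It follows that this image is $\langle z\rangle$ and that $w_0$ induces a transposition. Thus $\sigma_0$ is defined on $V$, and the numbers $\lambda_j=\sigma_0(w_j)$ satisfy $\lambda_0=1$. Also $\sum_j\lambda_j=0$, because $\sum_j\bar w_j=0$.

Apply Lemma~\ref{parity} to the map $N\to\langle z\rangle$ and evaluate at $[w_0,w_j]$. Since $\sigma_i(w_j)=\lambda_{j-i}$, Lemma~\ref{dihedral} gives
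\[
0=\sum_i\big(\chi_i(w_0)\sigma_i(w_j)+\chi_i(w_j)\sigma_i(w_0)\big)=\sum_{i\neq0}\lambda_{j-i}+\sum_{i\neq j}\lambda_{-i}=\lambda_j+\lambda_{-j}.
\]
Hence $\sum_j\lambda_j=\lambda_0=1$, a contradiction.
\end{proof}

By Lemma~\ref{field}(3) we may take $L=\F{4}$. The group $N$ has four orbits of size $4$ on each $\Omega_i$. We call them {\it quads}. The set $X$ of quads in $\Omega_0$ is permuted regularly by $V/L$, and the kernel of $P$ on $X$ is $UN$. If $\bar g\in L\setminus\{0\}$, then $g$ moves every quad outside $\Omega_0$. So every such $g$ fixes a point of $\Omega_0$.

\subsection{The third layer}
Choose a subgroup $U'$ of index $2$ in $UN$ containing $U$. It splits every quad into two blocks, which we call {\it pairs}. Let $\xi_0\in X$ be the quad containing the point fixed by $U$. An element $g\in UN$ acts on each $\xi\in X$ as an element of $D$. Write $f(g,\xi)$ and $\delta(g,\xi)$ for the values of the two homomorphisms of Lemma~\ref{dihedral}. For $g\in UN$ and $y\in P$ we have
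\begin{equation}\label{shift}
f([g,y],\xi)=f(g,\xi)+f(g,\xi+\bar y),\qquad \delta([g,y],\xi)=\delta(g,\xi)+\delta(g,\xi+\bar y).
\end{equation}

\begin{lemma}\label{third}
For every choice of $U'$, the following hold.
\begin{enumerate}
\item For $n\in N$, the value $f(n,\xi)$ does not depend on $\xi\in X$. We denote it by $\ell_0(n)$.
\item For $g\in UN\setminus N$, we have $\ell_0(g^2)=0$, and $\ell_0([g,y])=1$ for some $y\in P$.
\end{enumerate}
Moreover, $N=\Phi(P)$.
\end{lemma}

\begin{proof}
The functions $f(n,\cdot)$, for $n\in N$, form a non-zero invariant subspace $E$ of $\F{2}^X$. By Lemma~\ref{module}, it contains the constant function $1$. Let $g\in UN\setminus N$. Every element of $gN$ fixes a pair in $\Omega_0$, so $f(g,\cdot)\notin E$. By \eqref{shift}, the class of $f(g,\cdot)$ modulo $E$ is fixed by $P$. Thus $\F{2}^X/E$ has a trivial submodule of dimension $2$. By Lemma~\ref{module}, a trivial quotient of $\F{2}^X$ has dimension at most $1$. Hence $\F{2}^X/E$ has dimension $3$, which proves (1). The function $f(g,\cdot)$ is not constant, so (2) follows from \eqref{shift} and the fact that $f(\cdot,\xi)$ is a homomorphism.

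Clearly $\Phi(P)\leq N$. If $U\Phi(P)\neq UN$, we could choose $U'$ containing $\Phi(P)$, and $\ell_0$ would vanish on commutators, contrary to (2). So $U\Phi(P)=UN$. Let $P^*/\Phi(P)$ be an $\alpha$-invariant complement to $N/\Phi(P)$ in $P/\Phi(P)$. Then $UP^*=P$, so $P^*\langle\alpha\rangle$ is transitive. By minimality $P^*=P$, that is, $N=\Phi(P)$.
\end{proof}

Put $M=\bigcap_i\ker\ell_i$. The factor $N/M$ is central in $P/M$. By Lemma~\ref{parity} we may identify it with $\F{16}$. Writing $\hat n$ for the image of $n\in N$, we can arrange that $\ell_i(n)=\Tr(\zeta^{-i}\hat n)$.

Squaring induces a map $V\to N/M$ to which Lemma~\ref{field}(4) applies. So there are $A,B\in\F{16}$ such that
\begin{equation}\label{squares}
\widehat{x^2}=A\bar x+B\bar x^6,\qquad \widehat{[x,y]}=B(\bar x^2\bar y^4+\bar x^4\bar y^2)\qquad(x,y\in P).
\end{equation}
Lemma~\ref{third}(2) gives $\Tr(Av)+\Tr(B)=0$ for all $v\in\F{4}^*$. Summing over $v$ shows that $\Tr(B)=0$, and then $A\in\F{4}$. By Lemma~\ref{field}(2), for $\bar g=v\in L$ we have $\ell_0([g,y])=\Tr(\beta v^2\bar y)$, where $\beta=B+B^2\in\F{4}$. Lemma~\ref{third}(2) shows that $\beta\neq0$. In summary,
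\begin{equation}\label{AB}
A\in\F{4},\qquad \Tr(B)=0,\qquad \beta=B+B^2\in\F{4}^*.
\end{equation}

For $v\in L\setminus\{0\}$, let $y_v$ be the non-zero element of $V/L$ with $\Tr(\beta v^2y_v)=0$. The three elements $y_v$ are distinct. Note that $U'$ maps onto $L$. By \eqref{shift}, an element $g\in U'$ with $\bar g=v$ fixes the four pairs in $\xi_0$ and $\xi_0+y_v$, and no other pairs.

\begin{lemma}\label{Mnot1}
We have $M\neq1$.
\end{lemma}

\begin{proof}
Suppose that $M=1$. Then $N=\F{16}$ is central in $P$, and is covered by the five images of its subgroup $U\cap N$ of order $4$. Since the trace vanishes on $U\cap N$, Lemma~\ref{field}(3) gives $U\cap N=\F{4}$. For each $c\in\F{4}^*$, the subgroup $U\cdot\{n\in N:\Tr(cn)=0\}$ is therefore a possible choice for $U'$. The derivation of \eqref{AB}, applied to this choice, shows that $\Tr(cB)=0$ and $cB\notin\F{2}$. The first condition, for all $c\in\F{4}^*$, gives $B\in\F{4}$. Taking $c=B^{-1}$ contradicts the second.
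\end{proof}

\subsection{The last layer}
An element $m\in M$ fixes every pair. Its {\it label} on $\Omega_i$ is the $\F{2}$-valued function on the eight pairs in $\Omega_i$ that records which of them have their two points swapped. By Lemmas~\ref{module} and~\ref{Mnot1}, some element $m_1\in M$ has label identically $1$ on $\Omega_0$.

Let $Z$ be the subgroup of those $m\in M$ whose label is constant on each $\Omega_i$, and let $t_i(m)$ be the constant. The group $Z$ is central in $P$. It is non-trivial, since it contains $M\cap Z(P)$. Lemma~\ref{parity} gives
\begin{equation}\label{sumt}
\sum_it_i(m)=0\qquad(m\in Z).
\end{equation}

\begin{lemma}\label{sign}
There is $\mu\in\F{4}$ such that $\delta(n,\xi)=\Tr(\mu\hat n)$ for all $n\in N$ and $\xi\in X$. Moreover, if $g\in UN$ and $\bar g=v\neq0$, then $\delta(g,\xi_0)=\delta(g,\xi_0+y_v)$.
\end{lemma}

\begin{proof}
Take $g\in U'$ with $\bar g=v\neq0$, and let $Y$ be the set of four pairs fixed by $g$. Every element of $gM$ has a fixed point, so the labels of $M$ do not restrict onto $\F{2}^Y$. The set $Y$ is a block for $P$, so its stabilizer is transitive on it. By Lemma~\ref{module}, every label has even weight on $Y$. This means that $\delta(m,\xi_0)=\delta(m,\xi_0+y_v)$ for $m\in M$. As $v$ is arbitrary, $\delta(m,\xi)$ does not depend on $\xi\in X$. Call its value $\varepsilon_0(m)$.

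For $m\in M$ and $n\in N$, Lemma~\ref{dihedral} shows that $[m,n]\in Z$, with $t_i([m,n])=\varepsilon_i(m)\ell_i(n)$. The vector $(\ell_i(n))_i$ is an arbitrary vector of even weight. So \eqref{sumt} shows that the five maps $\varepsilon_i$ are equal, say to $\varepsilon$.

Now let $n\in N$ and $y\in P$. Then $[n,y]\in M$. We have $\bar y\in\zeta^iL$ for some $i$, and then $y$ fixes every quad in $\Omega_i$. The analogue of \eqref{shift} for $\Omega_i$ gives $\varepsilon([n,y])=0$. Returning to $\Omega_0$, we see from \eqref{shift} that $\delta(n,\xi)$ does not depend on $\xi\in X$. Call its value $\delta_0(n)$. This is a $P$-invariant homomorphism on $N$.

The homomorphism $e=\sum_i\delta_i$ is invariant under $P$ and $\alpha$, and agrees with $\delta_0$ on $M$. Hence $\delta_0(n)=e(n)+\Tr(\mu\hat n)$ for some $\mu\in\F{16}$. By Lemma~\ref{dihedral}, $n^2\in Z$ and $t_i(n^2)=\delta_i(n)\ell_i(n)$. Using \eqref{sumt}, the relation $\sum_i\ell_i=0$ and Lemma~\ref{field}(1), we obtain
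\[
0=\sum_i\Tr(\zeta^{-i}\mu\hat n)\Tr(\zeta^{-i}\hat n)=\Tr(\mu\hat n^5).
\]
Since $\hat n^5$ ranges over $\F{4}$, it follows that $\mu\in\F{4}$.

The map $\bar x\mapsto e(x^2)$ is an $\alpha$-invariant quadratic form on $V$. If $\bar g=v\in\F{4}^*$, then $\delta_0(g^2)=0$, because $\delta(\cdot,\xi_0)$ is a homomorphism on $UN$. By \eqref{squares} and \eqref{AB},
\[
e(g^2)=\Tr(\mu Av+\mu B)=\Tr(\mu B).
\]
Every non-zero element of $V$ is moved into $\F{4}^*$ by a power of $\alpha$, so the form is constant on $V\setminus\{0\}$. A quadratic form on $\F{2}^4$ has a non-trivial zero. Therefore $\Tr(\mu B)=0$, and $e$ vanishes on all squares. Since $N=\Phi(P)$ is generated by squares, $e=0$. This proves the first assertion.

By \eqref{shift}, \eqref{squares} and Lemma~\ref{field}(2),
\[
\delta(g,\xi_0)+\delta(g,\xi_0+y_v)=\Tr(\beta'v^2y_v),\qquad\text{where }\beta'=\mu B+\mu^2B^2.
\]
It is enough to show that $\beta'\in\{0,\beta\}$. This is clear if $\mu\in\F{2}$. Otherwise the equations $\Tr(B)=\Tr(\mu B)=0$ give $B\in\F{4}$, so that $\beta=1$ and $\beta'\in\F{2}$.
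\end{proof}

Let $H=\{n\in N:\Tr(\hat n)=\Tr(\mu\hat n)=0\}$. This is a normal subgroup of $P$ containing $M$. An element $h\in H$ acts on each quad $\xi\in X$ as $z^{\tau_h(\xi)}$, for a function $\tau_h\colon X\to\F{2}$.

Fix $n_0\in N$ with $\hat n_0=1$. Then $n_0\in H$, and $\ell_i(n_0)=1$ for $i\neq0$. So every element of $n_0M$ has a fixed point in $\Omega_0$. Since $\tau_{m_1}=1$, it follows that
\begin{equation}\label{n0}
\tau_{n_0}\neq\tau_m\qquad\text{for all }m\in M.
\end{equation}
In particular, $\tau_{n_0}$ is not constant.

\begin{lemma}\label{central}
We have $\mu\in\F{2}$ and $M=Z$. There is $g\in U'$, with $v=\bar g\neq0$, such that $g$ acts on $\xi_0$ as an element of $\langle z\rangle$ and, for every $h\in H$, the function $\tau_h$ is invariant under translation by $y_v$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $\delta(\cdot,\xi_0)$ on $U'$. Then $J\cap N=H$. The image $\bar J$ of $J$ in $L$ has index at most $2$, so it is non-zero.

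Take any $g\in J$ with $v=\bar g\neq0$. By Lemma~\ref{sign}, $g$ acts on each of $\xi_0$ and $\xi_0+y_v$ as $1$ or $z$. It has no fixed points outside these two quads. Both $g$ and $gm_1$ have fixed points, so $g$ acts as $z$ on exactly one of the two. The same is true of $gh$ for $h\in H$, and hence $\tau_h(\xi_0)=\tau_h(\xi_0+y_v)$. As $H$ is normal in $P$, the function $\tau_h$ is invariant under $y_v$.

Since $\tau_{n_0}$ is not constant, $\bar J$ contains only one non-zero element. Thus $\bar J$ has index $2$ in $L$, and so $J$ contains $U'\cap N=\ker\ell_0$. This gives $\mu\in\F{2}$ and $H=\ker\ell_0$.

The $y_v$-invariant functions on $X$ form a space of dimension $2$. The functions $\tau_m$, for $m\in M$, form a subspace that contains the constants and, by \eqref{n0}, is proper. So they are all constant. By symmetry the same holds on each $\Omega_i$, and $M=Z$.
\end{proof}

We can now complete the argument.

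\begin{proof}[Proof of Proposition~\ref{five}]
Let $g$ and $v$ be as in Lemma~\ref{central}, and put $\omega(x)=\Tr(\beta v^2\bar x)$ for $x\in P$. Since $[N,P]\leq M$ and $M$ is central, the map
\[
\Theta(n,x)=t_0([n,x])\qquad(n\in N,\ x\in P)
\]
is additive in each variable. It vanishes for $n\in M$. It also vanishes for $x\in N$, by Lemma~\ref{dihedral} and the relation $\delta_0=\mu\ell_0$. So $\Theta$ is a bilinear function of $\hat n$ and $\bar x$.

For $n\in H=\ker\ell_0$ we have $\Theta(n,x)=\tau_n(\xi)+\tau_n(\xi+\bar x)$. This equals $0$ if $\tau_n$ is constant, and $\omega(x)$ otherwise. Therefore there are $c,u\in\F{16}$ such that
\begin{equation}\label{Theta}
\Theta(n,x)=\Tr(c\hat n)\,\omega(x)+\Tr(\hat n)\Tr(u\bar x),\qquad \Tr(c)=1,
\end{equation}
the last equation coming from $n=n_0$. We will compute $u$ in two ways.

First, \eqref{sumt} applied to $[n,x]$, together with Lemma~\ref{field}(1), gives $\Tr\big(\hat n\bar x^4(c\beta v^2+u^4)\big)=0$ for all $n$ and $x$. Hence
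\begin{equation}\label{u1}
u^4=c\beta v^2.
\end{equation}

Second, since $M$ is central, we have $[x^2,g]=[x,g]^2\,[[x,g],x]$ for all $x\in P$. Apply $t_0$ to this identity. The left side gives $0$, because $x^2$ preserves $\xi_0$ and $g$ acts on $\xi_0$ as a central element of $D$. Since $\ell_0([x,g])=\omega(x)$, Lemma~\ref{dihedral} gives $t_0([x,g]^2)=\mu\,\omega(x)$. The last factor is evaluated by \eqref{Theta}, \eqref{squares} and Lemma~\ref{field}(2). Writing $\gamma=(cB)^4+(cB)^8$, we obtain
\[
0=\omega(x)\Big(\mu+\Tr\big((\gamma v^2+u)\bar x\big)\Big).
\]
A linear functional that takes the constant value $\mu$ on the set $\{\omega=1\}$ is equal to $\mu\omega$. So $\gamma v^2+u=\mu\beta v^2$.

Raise this equation to the fourth power, substitute \eqref{u1}, and cancel $v^2$. The result is
\[
cB+c^2B^2+c\beta=\mu\beta.
\]
As $\beta=B+B^2$, this simplifies to
\[
w:=c+c^2=\mu(1+B^{-1}).
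\]
Now $w+w^4=\Tr(c)=1$, so $w\notin\F{4}$. Hence $\mu=1$ and $B\notin\F{4}$. Also $\Tr(w)=0$, and so $\Tr(B^{-1})=0$.

On the other hand, $B\notin\F{4}$ implies that $\beta=B+B^2$ lies in $\F{4}\setminus\F{2}$. Then $B+B^4=\beta+\beta^2=1$. The minimal polynomial of $B^{-1}$ over $\F{2}$ is therefore $X^4+X^3+1$, and $\Tr(B^{-1})=1$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is transitive and $2$-fixing, of degree $5\cdot2^a$ with $a\geq4$. Passing to a subgroup, we may assume that $G$ is minimally transitive. By Lemma~\ref{reduction} and Proposition~\ref{ten}, $G=P\rtimes\langle\alpha\rangle$, where $P$ is a $2$-group with five orbits and $\alpha$ has order $5$. A point stabilizer lies in a subgroup of index $16$ in $P$. The action of $G$ on the cosets of that subgroup has degree $80$ and is $2$-fixing, contrary to Proposition~\ref{five}.
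\end{proof}

\begin{thebibliography}{9}
\bibitem{CFK} P.~J. Cameron, P.~Frankl and W.~M. Kantor, \emph{Intersecting families of finite sets and fixed-point-free $2$-elements}, European J. Combin. \textbf{10} (1989), 149--160.
\bibitem{CS} E.~Crestani and P.~Spiga, \emph{Fixed-point-free elements in $p$-groups}, Israel J. Math. \textbf{180} (2010), 413--424.
\bibitem{EKR} P.~Erd\H os, C.~Ko and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.
\bibitem{FKS} B.~Fein, W.~M. Kantor and M.~Schacher, \emph{Relative Brauer groups. II}, J. Reine Angew. Math. \textbf{328} (1981), 39--57.
\bibitem{Harper} S.~Harper, \emph{Permutation groups, derangements and connections}, arXiv:2611.21894 (2026).
\bibitem{Isbell1} J.~R. Isbell, \emph{Homogeneous games}, Math. Student \textbf{25} (1957), 123--128.
\bibitem{Isbell2} J.~R. Isbell, \emph{Homogeneous games. II}, Proc. Amer. Math. Soc. \textbf{11} (1960), 159--161.
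\bibitem{LiLi} C.~H. Li and X.~Li, \emph{On permutation groups of degree a product of two prime-powers}, Comm. Algebra \textbf{42} (2014), 4722--4743.
\end{thebibliography}

\end{document}
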